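# Minimax risk under additive constraints, up to a logarithmic remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many sharp minimax constants in the Gaussian sequence model are computed by one device. The constraints on the parameter are required to hold only on average, and the problem splits into scalar Bayes problems. This approximation has been justified class by class, mostly to first order. We show that its error is at most $C_q\sigma^2\log(en)$ for every parameter space in $\mathbb R^n$ defined by $q$ nonnegative additive constraints. The bound is non-asymptotic, needs no symmetry, convexity or smoothness, and is of the best possible order in $n$. It determines the signal-to-noise ratio aware minimax risk of sparse estimation up to $O(\sigma^2\log n)$, at every sparsity level and signal strength. We also remove the logarithm in two classical cases. Pinsker's formula is correct up to $C\sigma^2$ on every ellipsoid, and the scalar formula for sparse normal means is correct up to $C\sigma^2$ for every $1\le k\le n/2$.

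## I. Introduction

### A. Motivation

Minimax risks can seldom be computed exactly. Estimators are therefore compared through approximations, and a coarse approximation can hide real differences. Guo, Weng and Maleki [1] made this point for sparse normal means. They added a constraint on the signal-to-noise ratio (SNR) and computed second-order terms, which separate linear shrinkage, soft thresholding and hard thresholding.

Each SNR regime in [1] needs its own lower-bound calculation. The authors ask for a simpler and more general technique for higher-order approximations of minimax risk. Among the open cases they name proportional sparsity, Sobolev ellipsoids and Besov bodies. This paper gives one technique that covers all three.

### B. The minimax Bayes method and its limitations

We observe
$$y_i=\theta_i+\sigma z_i,\qquad i=1,\dots,n,$$
with independent standard normal $z_i$. The minimax risk over $\Theta$ is $R(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta-\theta\|_2^2$. We consider spaces of the form
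$$\Theta=\Big\{\theta\in\mathbb R^n:\ \sum_{i=1}^n c_i(\theta_i)\le b\Big\}.\tag{1}$$
Here each $c_i:\mathbb R\to[0,\infty]^q$ is a Borel function with $c_i(0)=0$, the budget $b$ lies in $[0,\infty)^q$, and the inequality is componentwise. Examples include sparse vectors, ellipsoids, weighted $\ell_p$ and Orlicz balls, and their intersections. Infinite costs encode restrictions on single coordinates.

For a prior $\pi$ on $\mathbb R$, let $m_\sigma(\pi)$ be its Bayes risk in the scalar model, and put $m=m_1$. The minimax Bayes method replaces $R(\Theta)$ by
$$B=\sup\Big\{\sum_{i=1}^n m_\sigma(\pi_i):\ \sum_{i=1}^n\int c_i\,d\pi_i\le b\Big\}.\tag{2}$$
This is a concave program in scalar priors. Two of its classical successes follow.

**Theorem 1** ([2], [3], [4], [6]). *For $\Theta=\{\|\theta\|_0\le k\}$ with $k\ge1$ and $k/n\to0$, both $R(\Theta)$ and $B$ equal $(2+o(1))\sigma^2k\log(n/k)$. For a fixed Sobolev ellipsoid in $\ell_2$, $R(\Theta)/B\to1$ as $\sigma\to0$.*

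Results of this kind have three limitations.

1. The product prior from (2) is not supported on $\Theta$. The usual remedy shrinks it until the constraints hold with high probability. With $N$ active coordinates this typically costs at least order $\sigma^2\sqrt N$, which can swamp higher-order terms.
2. The proofs use the particular form of the optimal prior, and the conclusion $R/B\to1$ fails for some small $\ell_p$ balls [9].
3. For second-order lower bounds, [1] found product priors inadequate and used block priors instead.

It is thus natural to ask how much of $B$, beyond its leading term, belongs to the true minimax risk.

### C. Our contributions and paper structure

We show that all of it does, apart from a remainder $O(\sigma^2\log n)$. The proof conditions the product prior on a narrow window of values of the constraints. Although this window has small probability, the conditioning changes the posterior mean very little.

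Section II states the results. Section III discusses them and the related literature. Section IV contains the proofs.

We write $C,c$ for positive absolute constants and $C_q,C_D$ for constants depending only on the subscript. Their values may change between lines. The standard normal density is $\phi$. Entropy and mutual information are $H$ and $I$. The floor of a vector is taken componentwise.

## II. Main results

### A. A general bound

Let $R_{\rm cw}(\Theta)$ be the minimax risk among coordinatewise rules $\hat\theta_i=\delta_i(y_i)$.

**Theorem 2.** *For every $n$, every $\sigma>0$ and every space of the form (1),*
$$B-C_q\,\sigma^2\log(en)\ \le\ R(\Theta)\ \le\ R_{\rm cw}(\Theta)\ \le\ B .$$

The upper bounds are classical, and the lower bound is new. Its constant does not depend on the costs or the budget.

The theorem has three consequences.

- $R/B\to1$ whenever $q$ is fixed and $B/(\sigma^2\log n)\to\infty$.
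- Every expansion of $B$ is an expansion of $R$, down to terms of order $\sigma^2\log n$.
- No estimator improves on the worst-case risk of the best coordinatewise rule by more than $C_q\sigma^2\log(en)$.

The logarithm is necessary, even for one convex constraint. The example is a standard case in which first-order equivalence fails.

**Proposition 1.** *For $\Theta=\{\|\theta\|_1\le\frac\sigma2\sqrt{2\log n}\}$, we have $B-R(\Theta)\ge(\frac12-o(1))\sigma^2\log n$.*

### B. Sparse signals at every SNR

The SNR-aware space of [1] is
$$\Theta(k,\tau)=\{\theta:\|\theta\|_0\le k,\ \|\theta\|_2^2\le k\tau^2\}.$$
Define
$$\beta(\epsilon,\mu)=\sup\Big\{m(\pi):\ \pi(\{0\})\ge1-\epsilon,\ \int t^2\,d\pi(t)\le\epsilon\mu^2\Big\}.$$

**Corollary 1.** *For all $1\le k\le n$ and all $\tau,\sigma>0$,*
$$0\le n\sigma^2\beta(k/n,\tau/\sigma)-R(\Theta(k,\tau))\le C\sigma^2\log(en).$$

This covers the three regimes of [1], the transitions between them, and proportional sparsity. When $k/n$ and $\tau/\sigma$ are fixed, the relative error is $O(n^{-1}\log n)$.

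If signal strength is measured by the largest coordinate, or is unrestricted, the logarithm disappears. For $\tau,\mu\in(0,\infty]$ put
$$\Theta_\infty(k,\tau)=\{\theta:\|\theta\|_0\le k,\ \|\theta\|_\infty\le\tau\},$$
$$\beta_\infty(\epsilon,\mu)=\sup\{m(\pi):\ \pi(\{0\})\ge1-\epsilon,\ \pi([-\mu,\mu])=1\}.$$

**Theorem 3.** *For all integers $1\le k\le n/2$, all $\tau\in(0,\infty]$ and all $\sigma>0$,*
$$0\le n\sigma^2\beta_\infty(k/n,\tau/\sigma)-R(\Theta_\infty(k,\tau))\le C\sigma^2 .$$

The case $\tau=\infty$ is the classical sparse normal means problem. Its leading term has order $\sigma^2k\log(n/k)$, and its second-order term has order $\sigma^2k\sqrt{\log(n/k)\log\log(n/k)}$ [1], [7]. Theorem 3 determines the risk up to a bounded multiple of $\sigma^2$, even for $k=1$.

### C. Ellipsoids and Besov bodies

Let $\mathcal E=\{\theta:\sum_i a_i^2\theta_i^2\le L^2\}$ with $L>0$ and $a_i>0$. The dimension may be infinite provided $a_i\to\infty$. Let $\lambda>0$ solve
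$$\sigma^2\sum_i a_i(1-\lambda a_i)_+=\lambda L^2,$$
and put $\gamma_i=(1-\lambda a_i)_+$. Pinsker's linear minimax risk is $R_L=\sigma^2\sum_i\gamma_i$ [2].

**Theorem 4.** *For every ellipsoid and every $\sigma>0$, $\ R_L-C\sigma^2\le R(\mathcal E)\le R_L$.*

**Corollary 2.** *If $a_i=i^s$ with $s>0$, then as $\sigma\to0$,*
$$R(\mathcal E)=(2s+1)^{\frac1{2s+1}}\Big(\frac{s}{s+1}\Big)^{\frac{2s}{2s+1}}L^{\frac2{2s+1}}\sigma^{\frac{4s}{2s+1}}+O(\sigma^2).$$

Thus there is no term between Pinsker's leading term and the parametric order $\sigma^2$.

For Besov bodies, arrange the coordinates in levels $\theta_{j\cdot}\in\mathbb R^{2^j}$, $0\le j\le J$, so that $n=2^{J+1}-1$. For $a\in\mathbb R$ and $0<p\le u<\infty$, put
$$\Theta_{\rm Bes}=\Big\{\sum_j2^{aju}\|\theta_{j\cdot}\|_p^u\le L^u\Big\},$$
$$B_{\rm Bes}=\sup\Big\{\sum_j2^jm_\sigma(\pi_j):\ \sum_j2^{aju}\Big(2^j\!\int|t|^pd\pi_j\Big)^{u/p}\le L^u\Big\}.$$
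This is the minimax Bayes risk of Donoho and Johnstone [5].

**Corollary 3.** *$0\le B_{\rm Bes}-R(\Theta_{\rm Bes})\le C\sigma^2\log^2(en)$. If $u=p$, then $\log^2(en)$ may be replaced by $\log(en)$.*

## III. Discussions

### A. Summary

For spaces defined by a bounded number of additive constraints, higher-order minimax asymptotics reduces to scalar calculations. Product priors do carry the higher-order terms. The loss in the classical argument comes from the way these priors are forced into the parameter space.

### B. Related works

The minimax Bayes method is due to Pinsker [2] and to Donoho, Johnstone and coauthors [3]–[5]; see [6] for a full account. Zhang [9] treats the small $\ell_p$ balls on which it fails to first order. Bickel [8] and Johnstone [7] study the scalar sparse problem, and Belitser and Levit [10] study second-order terms on ellipsoids. The SNR-aware analysis of [1] was extended to regression in [11]; see also [12]. We know of no earlier bound on $B-R$ of logarithmic or constant size that is uniform over any of the families in Section II.

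The closest results come from compound decision theory. Greenshtein and Ritov [13] and Han and Niles-Weed [14] compare permutation priors with i.i.d. priors. Their bounds concern exchangeable problems and depend on the range or spread of the means. Theorem 2 allows unbounded parameters and a different cost in each coordinate. Theorem 3 is uniform in the range of the means.

Theorem 2 resembles the Shapley–Folkman bounds on duality gaps of separable programs [15]. Rounding alone is not enough here, because the dependence it creates can be exploited by the estimator.

Our proofs borrow several tools:

- Esseen's Fourier method for concentration functions [16], with a test function of the kind used for sphere packing [17];
- the entropy bound for sub-Gaussian means [18];
- the comparison of a conditioned product measure with the original on part of the coordinates, as in [19];
- the formula for the derivative of the Bayes risk in the SNR [20].

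### C. Future research

Several questions remain open.

- We do not know whether the logarithm in Corollary 1 is needed, or whether $C_q$ can be taken linear in $q$.
- An additive bound says nothing about terms smaller than its remainder. At very low SNR the second-order terms of [1] can be that small, so our results do not replace them there.
- We have not identified the constant-order terms in Theorems 3 and 4.
- Our estimators use the budget $b$. Adaptation at the same precision is not addressed.

## IV. Proofs

### A. Preliminaries

By rescaling we take $\sigma=1$. Let $\mathcal B(\nu)$ be the Bayes risk of a prior $\nu$ on $\mathbb R^n$. If $\nu(\Theta)=1$, then $R(\Theta)\ge\mathcal B(\nu)$. For any estimator $\delta$ of finite average risk,
$$\mathcal B(\nu)=\mathbb E_\nu\|\delta-\theta\|_2^2-\mathbb E_\nu\big\|\mathbb E_\nu[\theta|y]-\delta\big\|_2^2.\tag{3}$$
The functional $m$ is concave and at most $1$.

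#### 1) Scalar priors

For a prior $\pi$ on $\mathbb R$, let $\delta(y)=\mathbb E[\theta|y]$ and $r(t)=\mathbb E(\delta(t+z)-t)^2$. Put $\kappa(y)=\mathbb E[e^{z^2/4}|y]$, so that $\kappa\ge1$ and $\mathbb E\kappa=\sqrt2$.

**Lemma 1.** *For every $\pi$:*

*(a) $\mathbb Ee^{r(\theta)/16}\le\sqrt2$.*

*(b) $\log\mathbb E[e^{u(\theta-\delta(y))}|y]\le Cu^2\log(2\kappa(y))$ for all real $u$.*

*(c) If $\pi'$ is within total variation distance $t\in(0,1]$ of $\pi$, then $m(\pi)\le m(\pi')+Ct\log(e/t)$.*

*Proof.* Put $\bar z=\mathbb E[z|y]$. Then $\delta-\theta=z-\bar z$, and $\mathbb Ee^{\bar z^2/4}\le\sqrt2$ by Jensen's inequality.

For (a), use $(z-\bar z)^2/16\le z^2/8+\bar z^2/8$, the Cauchy–Schwarz inequality, and Jensen's inequality given $\theta$.

For (b), put $s=\log_2(2\kappa)\ge1$. Then $\mathbb E[e^{z^2/(4s)}|y]\le\kappa^{1/s}\le2$. Hence, given $y$, the centered variable $z-\bar z$ is sub-Gaussian with variance proxy $Cs$.

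For (c), compute $\bar z$ under $\pi'$ and let $g$ be its truncation to $[-A,A]$. Under $\pi'$, the rule $y-g(y)$ has average risk
$$m(\pi')+\mathbb E(|\bar z|-A)_+^2\le m(\pi')+Ce^{-A^2/8}.$$
Its risk at any point is at most $(1+A)^2$. Hence $m(\pi)\le m(\pi')+Ce^{-A^2/8}+t(1+A)^2$. Take $A^2=8\log(e/t)$. ∎

#### 2) Sums of bounded vectors

Let $\xi_1,\dots,\xi_n$ be independent random vectors in $[0,1]^D$. For $J\subseteq\{1,\dots,n\}$ put
$$S_J=\sum_{i\in J}\xi_i,\qquad \Sigma_J=\operatorname{Cov}(S_J),\qquad V_J=\det(\mathrm{Id}+\Sigma_J)^{1/2}.$$
We omit the subscript when $J$ is the full index set.

**Lemma 2.** *There are constants $C_D,M_D$ such that:*

*(a) $\mathbb P(S\in t+[0,1]^D)\le C_D/V$ for every $t\in\mathbb R^D$.*

*(b) $\mathbb P(\|S-\mathbb ES\|_\infty\le M_D)\ge1/(C_DV)$.*

*(c) The indices can be partitioned into $J_1,J_2$ with $V\le C_D\min(V_{J_1},V_{J_2})$.*

*(d) $H(\lfloor S\rfloor)\le\log V+C_D$.*

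*Proof.* Let $\varphi$ be the characteristic function of $S-\mathbb ES$. Take $\eta>0$ with $\varepsilon:=2\eta\sqrt D\le1/10$. For $\|\omega\|_2\le2$ put $Q=\eta^2\omega^\top\Sigma\omega$. Each variable $\eta\langle\omega,\xi_i-\mathbb E\xi_i\rangle$ is bounded by $\varepsilon$. Expanding each factor of $\varphi$ therefore gives $|\log\varphi(\eta\omega)+Q/2|\le\varepsilon Q$. It follows that
$$|\varphi(\eta\omega)|\le e^{-Q/4},\qquad|\varphi(\eta\omega)-e^{-Q/2}|\le C\varepsilon e^{-Q/4}.\tag{4}$$

Let $g\ge0$ be continuous and supported in $\{\|\omega\|_2\le2\}$, with $g(0)>0$. Diagonalizing $\Sigma$ shows that $\int ge^{-Q/2}$ and $\int ge^{-Q/4}$ are both comparable to $\det(\mathrm{Id}+\eta^2\Sigma)^{-1/2}$. The comparison constants depend only on $g$. This last quantity lies between $1/V$ and $\eta^{-D}/V$.

Put $f(\omega)=(1-\|\omega\|_2^2)_+^4$ and $\hat f(x)=\int f(\omega)e^{i\langle\omega,x\rangle}d\omega$, which is real. For $v=\|\omega\|_2^2\le1$,
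$$Af+\Delta f=(1-v)^2\{A(1-v)^2-8D(1-v)+48v\}.$$
This is nonnegative when $A=A(D)$ is large. So $g_1=f*f$ and $g_2=(Af+\Delta f)*f$ are admissible choices of $g$. Their transforms are $\hat g_1=\hat f^2$ and $\hat g_2=(A-\|x\|_2^2)\hat f^2$.

Since $\hat g_2$ is at most $\int g_2$ and is nonpositive for $\|x\|_2>\sqrt A$,
$$\Big(\int g_2\Big)\,\mathbb P\big(\eta\|S-\mathbb ES\|_2\le\sqrt A\big)\ge\int g_2(\omega)\varphi(\eta\omega)\,d\omega\ge\int g_2e^{-Q/2}-C\varepsilon\int g_2e^{-Q/4}.$$
Fix $\eta=\eta(D)$ so small that the last term is at most half of the preceding one. This proves (b).

The function $\hat g_1$ is nonnegative and bounded away from zero on the unit ball. So the probability in (a) is at most
$$C_D\,\mathbb E\hat g_1(\eta(S-t))\le C_D\int g_1e^{-Q/4},$$
which proves (a).

For (c), take a vertex of the nonempty polytope $\{x\in[0,1]^n:\sum_ix_i\operatorname{Cov}(\xi_i)=\Sigma/2\}$. It has at most $D^2$ fractional coordinates, and each $\operatorname{Cov}(\xi_i)$ has norm at most $D$. Rounding the vertex gives a partition with $\Sigma_{J_1},\Sigma_{J_2}\succeq\Sigma/2-D^3\mathrm{Id}$. This implies (c).

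For (d), let $U$ be independent and uniform on $[0,1]^D$. Then $H(\lfloor S\rfloor)$ is the differential entropy of $\lfloor S\rfloor+U$, whose covariance is at most $2\Sigma+2D\,\mathrm{Id}$. The Gaussian law maximizes entropy for a given covariance. ∎

The proof of (d) uses only that $S$ has finite covariance.

#### 3) Information and conditional means

**Lemma 3.** *Let $X$ have independent coordinates with $\log\mathbb Ee^{u(X_i-\mathbb EX_i)}\le Ku^2/2$ for all $u$ and $i$. For an event $A$ of positive probability,*
$$\|\mathbb E[X|A]-\mathbb EX\|_2^2\le2K\log(1/\mathbb P(A)).$$
*For a discrete variable $N$ and a partition $J_1,J_2$ of the coordinates,*
$$\mathbb E\|\mathbb E[X|N]-\mathbb EX\|_2^2\le2K\{I(X_{J_1};N)+I(X_{J_2};N)\}.$$

*Proof.* Let $P$ be the law of a subvector $X_J$ and let $P'$ be any other law. The variational formula for relative entropy gives
$$\langle u,\mathbb E_{P'}X_J-\mathbb E_PX_J\rangle\le\mathrm{KL}(P'\|P)+K\|u\|_2^2/2 .$$
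Optimizing over $u$ bounds the squared difference of the means by $2K\,\mathrm{KL}(P'\|P)$. Apply this to the conditional laws given $A$ and given $N$. ∎

#### 4) Conditioning a product prior

Let $\Pi=\bigotimes_i\pi_i$, with scalar Bayes rules $\delta_i$ and risk functions $r_i$. Partition the coordinates into $G_1,G_2$, and let $N_g$ be a $\mathbb Z^D$-valued function of $\theta_{G_g}$. Put
$$\Delta_g=\mathbb E\big\|\mathbb E[\theta_{G_g}|y_{G_g},N_g]-\mathbb E[\theta_{G_g}|y_{G_g}]\big\|_2^2 .$$
The next lemma bounds the effect of conditioning on one prescribed value by these averages.

**Lemma 4.** *Let $A=\{N_1+N_2=t\}$, and suppose that $\mathbb P(N_g=a)\le K_0\,\mathbb P(A)$ for all $g$ and $a$. Then*
$$\mathcal B(\Pi(\cdot|A))\ge\mathbb E\Big[\sum_ir_i(\theta_i)\,\Big|\,A\Big]-K_0(\Delta_1+\Delta_2).$$

*Proof.* Revealing $(N_1,N_2)$ can only lower the Bayes risk. The Bayes rule then becomes $\tilde\delta=\mathbb E[\theta|y,N_1,N_2]$. By independence, its restriction to $G_g$ is $\mathbb E[\theta_{G_g}|y_{G_g},N_g]$. As in (3), its average risk given $A$ equals
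$$\mathbb E\Big[\sum_ir_i(\theta_i)\,\Big|\,A\Big]-\mathbb E\big[\|\tilde\delta-\delta\|_2^2\,\big|\,A\big].$$
The law of $(\theta_{G_1},y_{G_1})$ given $A$ has a density with respect to its unconditional law. On $\{N_1=a\}$ this density equals $\mathbb P(N_2=t-a)/\mathbb P(A)\le K_0$. The same holds for $G_2$. So the subtracted term is at most $K_0(\Delta_1+\Delta_2)$. ∎

### B. Proof of Theorem 2

#### 1) Upper bound

View a coordinatewise rule $\delta$ as an element of $L^2(\phi)^n$, and fix $\eta>0$. For $\theta\in\Theta$, let $\mathcal A_\theta$ be the set of rules with risk at most $B+\eta$ at $\theta$. This set is convex, and it is closed by Fatou's lemma, so it is weakly closed. The set $\mathcal A_0$ is a closed ball and hence weakly compact.

Let $\mathcal F\subset\Theta$ be finite. Apply the minimax theorem for finitely many convex functions to the class of bounded coordinatewise rules. The minimax risk of this class over $\mathcal F$ equals $\max_\nu\sum_im(\nu_i)$, where $\nu$ ranges over priors on $\mathcal F$ and $\nu_i$ are its marginals. These marginals are feasible in (2), so the maximum is at most $B$.

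The sets $\mathcal A_\theta$ thus have the finite intersection property. They have a common point, which gives $R_{\rm cw}\le B+\eta$.

#### 2) Lower bound

Put $D=q+1$ and $M=M_D+4$. Since $B\le n$, we may assume $n\ge qM$. Fix priors $\pi_i^0$ that are feasible in (2), and write $c_{ij}$ for the $j$th component of $c_i$.

**Step 1: trimming.** For $j=1,\dots,q$ in turn, modify the current priors as follows. Let
$$\lambda_j=\inf\Big\{\lambda\ge0:\sum_i\mathbb P(c_{ij}(\theta_i)>\lambda)\le M\Big\}.$$
Move to zero all mass on $\{c_{ij}>\lambda_j\}$. If $\lambda_j>0$, also move enough mass from $\{c_{ij}=\lambda_j\}$ to make the total moved mass exactly $M$. Moving mass to zero never increases a cost. So the final priors $\pi_i$ satisfy
$$c_{ij}(\theta_i)\le\lambda_j\ \text{ a.s.},\qquad\sum_i\mathbb Ec_{ij}(\theta_i)\le b_j-M\lambda_j.\tag{5}$$

Let $t_i$ be the mass moved in coordinate $i$, so that $\sum_it_i\le qM\le n$. Lemma 1(c) and the concavity of $t\log(e/t)$ give
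$$\sum_im(\pi_i)\ge\sum_im(\pi_i^0)-CqM\log(en).\tag{6}$$

**Step 2: choosing the window.** Work under $\Pi=\bigotimes_i\pi_i$. Put $\lambda_0=16\log(en)$ and $\tilde r_i=\min(r_i,\lambda_0)$. By Lemma 1(a),
$$\sum_i\mathbb E\tilde r_i(\theta_i)\ge\sum_im(\pi_i)-C.$$
Define
$$\xi_i=\Big(\frac{\tilde r_i(\theta_i)}{\lambda_0},\frac{c_{i1}(\theta_i)}{\lambda_1},\dots,\frac{c_{iq}(\theta_i)}{\lambda_q}\Big)\in[0,1]^D,$$
with $0/0=0$. Let $G_1,G_2$ be the partition from Lemma 2(c), and put $N_g=\lfloor S_{G_g}\rfloor$. Lemma 2(a) gives $\mathbb P(N_g=a)\le C_D/V$ for all $a$.

We have $\|N_1+N_2-S\|_\infty\le2$. By Lemma 2(b) and the pigeonhole principle, there is a lattice point $t$ with $\|t-\mathbb ES\|_\infty\le M_D+2$ such that $A=\{N_1+N_2=t\}$ has probability at least $1/(C_DV)$.

On $A$ we have $\|S-\mathbb ES\|_\infty\le M$. By (5), this forces $\theta\in\Theta$ almost surely on $A$. It also gives $\sum_ir_i(\theta_i)\ge\sum_i\mathbb E\tilde r_i-M\lambda_0$. Lemma 4 now yields
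$$R(\Theta)\ge\sum_im(\pi_i)-C_D\log(en)-C_D(\Delta_1+\Delta_2).\tag{7}$$

**Step 3: bounding $\Delta_g$.** Fix $g$ and condition on $y_{G_g}$. All entropies and covariances in this step refer to the posterior, which is a product measure. By Lemma 1(b), it satisfies the hypothesis of Lemma 3 with
$$K=C\log\Big(2\sum_{i\in G_g}\kappa_i(y_i)\Big).$$

Apply Lemma 2 to the vectors $\xi_i$, $i\in G_g$, under the posterior. Let $V'$ denote the corresponding determinant factor, and let $J_1,J_2$ be the partition from part (c). Part (d) gives $H(N_g)\le\log V'+C_D$.

Given $\theta_{J_1}$, each value of $N_g$ corresponds to a unit cube for $S_{J_2}$. By parts (a) and (c), it has probability at most $C_D/V'$. Hence $H(N_g|\theta_{J_1})\ge\log V'-C_D$. The two terms $\log V'$ cancel, and
$$I(\theta_{J_1};N_g)\le C_D .$$
The same bound holds for $J_2$. Lemma 3 and Jensen's inequality give
$$\Delta_g\le C_D\,\mathbb EK\le C_D\log(en).$$

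Combine this with (6) and (7), and take the supremum over $(\pi_i^0)$. ∎

### C. Proof of Proposition 1

The zero estimator gives $R\le\frac12\log n$. Fix $\eta\in(0,1)$, and let each $\pi_i$ put mass $1/(2n)$ at $x=(1-\eta)\sqrt{2\log n}$ and the rest at zero. These priors are feasible.

When $\theta_i=x$, the posterior odds of $x$ are $e^{xz_i+x^2/2}/(2n-1)$. This tends to zero in probability, so $m(\pi_i)\ge(1-o(1))x^2/(2n)$. Thus $B\ge(1-o(1))(1-\eta)^2\log n$. Let $\eta\to0$. ∎

### D. Proof of Theorem 3

The upper bound follows from Theorem 2 and the concavity of $m$. For the lower bound, put $\epsilon=k/n\le1/2$ and $\ell=\log(e/\epsilon)$. Since $\sigma=1$, the amplitude bound is $\tau$.

#### 1) Choice of prior

By Lemma 1(c), the supremum defining $\beta_\infty(\epsilon,\tau)$ is approached by compactly supported priors. Take such a prior,
$$\pi=(1-\epsilon)\,\mathrm{Dirac}_0+\epsilon F,$$
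with $m(\pi)>0$ arbitrarily close to the supremum. Lemma 1(c), applied with $\pi'$ the point mass at zero, gives $m(\pi)\le C\epsilon\ell$.

Let $\pi_t$ be the law of $\sqrt t\,\theta$. Replace $\pi$ by a maximizer of $m(\pi_t)$ over $t\in[0,1]$. The new prior is feasible, and the derivative of $t\mapsto m(\pi_t)$ at $t=1$ is nonnegative. By [20], this derivative equals $m(\pi)-\mathbb E\operatorname{Var}(\theta|y)^2$. Therefore
$$\mathbb E\operatorname{Var}(\theta|y)^2\le m(\pi)\le C\epsilon\ell.\tag{8}$$

Define
$$f_1=\phi*F,\qquad f=(1-\epsilon)\phi+\epsilon f_1,\qquad\Lambda=f_1/\phi,\qquad w=\epsilon f_1/f,\qquad v=w(1-w).$$
Let $\zeta(y)$ be the posterior mean under $F$. Then $\delta=w\zeta$, $\delta'=\operatorname{Var}(\theta|y)$ and $(\log\Lambda)'=\zeta$. Write $\mathbb E_0$ and $\mathbb E_1$ for expectation under $\phi$ and $f_1$, and put $\alpha=\mathbb E_1(1-w)$. We claim that
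$$\mathbb E_0\delta^2\le C\epsilon,\qquad\mathbb E_0w^2\le C\epsilon/\ell,\qquad\alpha\ge c.\tag{9}$$

**First bound.** If $\ell\le8$, it follows from $\mathbb E_0\delta^2\le2m(\pi)\le2$. Suppose $\ell>8$. Expanding $\mathbb E_0(2\delta'-y\delta)^2\ge0$ and integrating by parts gives
$$\mathbb E_0[(y^2-2)\delta^2]\le4\,\mathbb E_0(\delta')^2\le C\epsilon\ell .$$
The last step uses (8) and $f\ge\phi/2$. Also,
$$|\delta(y)|\le2\epsilon\sup_t|t|e^{ty-t^2/2}\le2\epsilon(|y|+1)e^{y^2/2}.$$
Hence $\delta^2\le C\epsilon^{3/2}\ell\le C\epsilon$ on $\{y^2\le\ell/2\}$. It follows that $(\ell/2-2)\,\mathbb E_0[\delta^2;\,y^2>\ell/2]\le C\epsilon\ell$, which proves the bound.

**Second bound.** Where $\zeta^2>\ell/4$, we have $w^2\le4\delta^2/\ell$. Elsewhere, the convexity of $\log\Lambda$ and $\Lambda(0)\le1$ give
$$w\le2\epsilon\Lambda\le2\epsilon e^{y\zeta(y)}\le2\epsilon e^{|y|\sqrt\ell/2}.$$
This region contributes at most $8\epsilon^2e^{\ell/2}\le C\epsilon/\ell$.

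**Third bound.** We first show that, for a suitable absolute constant $C_1$,
$$\beta_\infty(\epsilon,\tau)\ge\epsilon(1+2c\ell)\qquad\text{whenever }\tau^2\ge\ell+C_1.\tag{10}$$
For small $\epsilon$, put mass $\epsilon$ at $\sqrt\ell$ and the rest at zero. As in Section IV-C, this prior has Bayes risk $(1-o(1))\epsilon\ell$.

In particular, the concave function $\beta_\infty(\cdot,\infty)$ is not linear. It equals $0$ at $0$ and $1$ at $1$, so it exceeds $1/2$ at $1/2$. Some compactly supported prior with mass at least $1/2$ at zero therefore has Bayes risk above $1/2$. Mixing this prior with the point mass at zero proves (10) for the remaining $\epsilon$.

If $\tau^2<\ell+C_1$, then $\mathbb E_1\Lambda=\iint e^{tt'}dF\,dF\le e^{\tau^2}\le C/\epsilon$. Jensen's inequality gives $\alpha\ge(1+2\epsilon\,\mathbb E_1\Lambda)^{-1}\ge c$.

Otherwise, by (10), we may assume $m(\pi)\ge\epsilon(1+c\ell)$. The law of total variance gives
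$$m(\pi)=\epsilon\,m(F)+\int v\zeta^2f,\tag{11}$$
so $\int v\zeta^2f\ge c\epsilon\ell$. The probability density $vf/(\epsilon\alpha)$ is bounded both by $\phi/(\epsilon\alpha)$ and by $f_1/\alpha$. Moreover, $\mathbb E_0e^{y^2/4}=\sqrt2$ and $\mathbb E_1e^{(y-\zeta)^2/4}\le\sqrt2$. Jensen's inequality and $\zeta^2\le2y^2+2(y-\zeta)^2$ then yield
$$\int v\zeta^2f\le16\,\epsilon\alpha\log\frac{\sqrt2}{\epsilon\alpha}\le16\,\epsilon\ell\,\alpha\log\frac e\alpha .$$
This forces $\alpha$ to be bounded below, and (9) is proved.

#### 2) Fixing the number of signals

Let $\nu$ choose $k$ coordinates uniformly at random, draw them independently from $F$, and set the rest to zero. We call the chosen coordinates signals and the others nulls. The prior $\nu$ is supported on $\Theta_\infty(k,\tau)$, and each of its marginals is $\pi$.

Let $P$ and $Q$ be the densities of $(y_2,\dots,y_n)$ when coordinate 1 is a signal and a null, respectively. With $w$ and $\zeta$ evaluated at $y_1$,
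$$\mathbb E_\nu[\theta_1|y]=\zeta\,\frac{wP}{wP+(1-w)Q}.$$
By (3) and exchangeability,
$$\mathcal B(\nu)=n\,m(\pi)-n\int\zeta^2v^2\,D_w\,f\,dy_1,\qquad D_w=\int\frac{(P-Q)^2}{wP+(1-w)Q}.\tag{12}$$

To bound $D_w$, define the functions $a=(1-w)/\alpha$ and $\tilde a=a\Lambda=(1-\epsilon)w/(\epsilon\alpha)$. Then $af_1=\tilde a\phi$ is a probability density. Among coordinates $2,\dots,n$, define two averages:

- in the model $Q$, let $h_Q$ be the average of $a(y_i)$ over the $k$ signals;
- in the model $P$, let $h_P$ be the average of $\tilde a(y_i)$ over the $n-k$ nulls.

Weighting $Q$ by $h_Q$ and weighting $P$ by $h_P$ give the same law of the observations. It is a uniformly random arrangement of $k-1$ draws from $f_1$, one draw from $af_1$, and $n-k-1$ draws from $\phi$. So, for bounded $g(y_2,\dots,y_n)$,
$$\mathbb E_Pg-\mathbb E_Qg=\mathbb E_Q[g(h_Q-1)]-\mathbb E_P[g(h_P-1)].$$
Take $g=(P-Q)/(wP+(1-w)Q)$ for fixed $w\in(0,1)$. The Cauchy–Schwarz inequality gives
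$$D_w\le\frac{\operatorname{Var}h_P}{w}+\frac{\operatorname{Var}h_Q}{1-w}.$$
By (9),
$$\operatorname{Var}h_Q\le\frac1{k\alpha}\le\frac Ck,\qquad\operatorname{Var}h_P\le\frac{\mathbb E_0w^2}{k\epsilon\alpha^2}\le\frac C{k\ell}.$$

Now use $(1-w)f\le\phi$ together with (8), (9) and (11). The subtracted term in (12) is at most
$$\frac{Cn}{k}\Big(\frac1\ell\int v\zeta^2f+\mathbb E_0\delta^2\Big)\le\frac{Cn\epsilon}k=C .$$
Since $m(\pi)$ is arbitrarily close to $\beta_\infty(\epsilon,\tau)$, the theorem follows. ∎

### E. Proof of Theorem 4

#### 1) Upper bound

Since $1-\gamma_i\le\lambda a_i$, the rule $(\gamma_iy_i)_i$ has risk at most $\sum_i\gamma_i^2+\lambda^2L^2$ on $\mathcal E$. The equation for $\lambda$ gives $\lambda^2L^2=\sum_i\gamma_i(1-\gamma_i)$. So this bound equals $R_L$.

#### 2) Lower bound

Set $\theta_i=0$ when $\gamma_i=0$. On the finitely many remaining coordinates, use the priors $\pi_i=\mathcal N(0,\gamma_i/(1-\gamma_i))$. Put
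$$\xi_i=(1-\gamma_i)^2\theta_i^2,\qquad T=\sum_i\xi_i,\qquad b=\mathbb ET=\lambda^2L^2,\qquad s^2=\operatorname{Var}T.$$
Then $\theta\in\mathcal E$ exactly when $T\le b$, and
$$\sum_ir_i(\theta_i)=R_L+T-b.\tag{13}$$
Each $\xi_i$ is $h_i\chi^2_1$ with $h_i=\gamma_i(1-\gamma_i)\le1/4$. The posterior of $\theta_i$ is $\mathcal N(\gamma_iy_i,\gamma_i)$, so Lemma 3 applies with $K=1$.

We use three standard facts.

- A centered polynomial $X$ of degree at most two in Gaussian variables satisfies $\mathbb EX^4\le81(\mathbb EX^2)^2$.
- Consider a sum of independent such polynomials with standard deviations $\rho_i$, and put $W=\sum\rho_i^2$ and $U=\sum\rho_i^3$. By the Berry–Esseen theorem, its distribution function is within $C_0UW^{-3/2}$ of the matching normal one. In particular, each unit interval has probability at most $C(W^{-1/2}+UW^{-3/2})$.
- Nonnegative numbers with sum $W$ and maximum at most $W/2$ can be split greedily into two groups, each with sum at least $W/4$.

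Fix an absolute constant $M\ge2$ with $(M-2)\phi(1)\ge2C_0+1$.

**Case $s\le M$.** Let $A=\{T\le b\}$. Any nonzero centered variable satisfies $\mathbb P(X\le0)\ge(\mathbb EX^2)^2/(4\,\mathbb EX^4)$. So $\mathbb P(A)\ge1/324$, and $\mathbb E[T-b|A]\ge-18M$. By Lemma 3 and Jensen's inequality,
$$\mathbb E\big[\|\mathbb E[\theta|y,A]-\delta\|_2^2\,\big|\,A\big]\le2\,\mathbb E\Big[\log\frac1{\mathbb P(A|y)}\,\Big|\,A\Big]\le2\log\frac1{\mathbb P(A)} .$$
Equations (3) and (13) finish this case.

**Case $s>M$.** Each $\xi_i$ has standard deviation at most $1$, so the Berry–Esseen bound gives $\mathbb P(b-M\le T\le b-2)\ge1/s$. Split the coordinates into $G_1,G_2$, each carrying variance at least $s^2/4$. Put $N_g=\lceil\sum_{i\in G_g}\xi_i\rceil$. Then $\mathbb P(N_g=a)\le C/s$ for all $a$.

Since $T\le N_1+N_2<T+2$, some integer $t\in[b-M,b]$ has $\mathbb P(N_1+N_2=t)\ge c/s$. On this event, $b-M-2\le T\le b$. By Lemma 4 and (13), it remains to prove $\Delta_g\le C$.

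Given $y$, the variance of $\xi_i$ is
$$\rho_i^2=4h_i^3u_i^2+2h_i^2(1-\gamma_i)^2,\qquad u_i=\sqrt{1-\gamma_i}\,y_i .$$
The $u_i$ are independent standard normal variables. Form $W$ and $U$ from these $\rho_i$ over $i\in G_g$, and put $\Gamma=1+U/(1+W)$.

We claim that, under the posterior, $G_g$ has a partition $J_1,J_2$ with
$$I(\theta_{J_1};N_g),\ I(\theta_{J_2};N_g)\le\log\Gamma+C .$$
As in Lemma 2(d), $H(N_g)\le\frac12\log(1+W)+C$. This proves the claim if $W\le1$. It also proves it if $W>1$ and $\max_i\rho_i^2>W/2$, because then $\Gamma\ge c\sqrt{1+W}$.

In the remaining case, split $G_g$ so that each part carries variance at least $W/4$. Given either part, each value of $N_g$ has probability at most $C\Gamma/\sqrt W$. The conditional entropy is therefore at least $\frac12\log W-\log\Gamma-C$, and the claim follows.

Lemma 3 now gives $\Delta_g\le C(1+\mathbb E\log\Gamma)$. Put $\bar W=\mathbb EW$. The formula for $\rho_i^2$ shows that $\mathbb EU\le C\bar W$ and $\operatorname{Var}W\le2\bar W$. Hence $\mathbb P(W<\bar W/2)\le8/\bar W$, and
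$$\mathbb E\log\Gamma\le\mathbb E\log\Big(1+\frac U{1+\bar W}\Big)+\mathbb E\Big(\log\frac{1+\bar W}{1+W}\Big)_+\le C+\log2+\frac{8\log(1+\bar W)}{\bar W}.$$
The right side is bounded by an absolute constant. ∎

### F. Proofs of the corollaries

**Corollary 1.** Apply Theorem 2 with $c_i(t)=(\mathbf 1_{t\ne0},t^2)$ and $b=(k,k\tau^2)$. By the concavity of $m$, the priors in (2) may be taken equal. This gives $B=n\sigma^2\beta(k/n,\tau/\sigma)$. ∎

**Corollary 2.** Put $N=\lambda^{-1/s}$. Comparing sums with integrals gives
$$\frac{R_L}{\sigma^2}=\frac{sN}{s+1}+O(1),\qquad\frac{L^2}{\sigma^2}=N^{2s}\Big(\frac{sN}{(s+1)(2s+1)}+O(1)\Big).$$
The second equation determines $N$ up to $O(1)$. Substitute into the first and apply Theorem 4. ∎

**Corollary 3.** Take any prior on $\Theta_{\rm Bes}$ and average its marginals within each level. Since $u\ge p$, Jensen's inequality shows that the averages are feasible for $B_{\rm Bes}$. The upper-bound argument of Section IV-B and the concavity of $m$ give $R\le B_{\rm Bes}$.

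Conversely, let $(\pi_j)$ be feasible. Then $\Theta_{\rm Bes}$ contains the product of the balls $\{\|\theta_{j\cdot}\|_p^p\le2^j\int|t|^pd\pi_j\}$. The proof of Theorem 2 gives a prior on the $j$th ball with Bayes risk at least $2^jm_\sigma(\pi_j)-C\sigma^2\log(e2^j)$. Take the product of these priors and sum over $j$.

If $u=p$, the body is defined by a single additive constraint, and Theorem 2 applies directly. ∎
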